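\documentclass[a4paper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{propn}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cory}[thm]{Corollary}
\newcommand\la{\lambda}
\newcommand\ev{\operatorname{ev}}
\newcommand\dr{^{\operatorname{dblreg}}}
\newcommand\dn[1]{{\downarrow}_{#1}}
\newcommand\up[1]{{\uparrow}^{#1}}
\newcommand\sss[1]{\mathfrak S_{#1}}
\newcommand\aaa[1]{\mathfrak A_{#1}}
\newcommand\tsss[1]{\tilde{\mathfrak S}_{#1}}
\newcommand\taaa[1]{\tilde{\mathfrak A}_{#1}}
\newcommand\cale{\mathcal E}

\title{Spin characters of the alternating group which remain irreducible in characteristic $2$: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Fayers has classified the spin characters of the double cover of the alternating group whose reductions modulo $2$ are irreducible. We give a short proof of this classification which needs no computer calculation and no tables of decomposition numbers. The new ingredient is an exchange lemma, which turns the irreducibility of one Brauer character into inequalities between others. The proof also recovers the classification for the double cover of the symmetric group.
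\end{abstract}

\tableofcontents

\section{Introduction}

Given a finite group and a prime $p$, one would like to know the ordinary irreducible characters whose reductions modulo $p$ are irreducible. For the symmetric groups, work of James, Mathas, Lyle and Fayers led to the answer in \cite{F05}, and the alternating groups were treated in \cite{F10,F16}. For $p=2$, Fayers went on to settle the question for the double covers $\tsss n$ in \cite{F18} and $\taaa n$ in \cite{F20}. This paper gives a simpler proof of the main theorem of \cite{F20}, which is Theorem~\ref{main} below.

The problem is to decide which spin characters of $\tsss n$ labelled by partitions with two even parts are \emph{homogeneous}, meaning that the reduction modulo $2$ is a multiple of an irreducible Brauer character. The proof in \cite{F20} first computes decomposition numbers in Rouquier blocks, using identities between Littlewood--Richardson coefficients. It continues with an induction in seven cases, which rests on the classification in \cite{F18} and on estimates of character degrees. Seven further partitions are eliminated by computer, and the four exceptional characters are checked against the Modular Atlas.

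We keep the overall plan of \cite{F18,F20}, in which Rouquier blocks are treated first and homogeneity is then transported by induction and restriction. None of the other ingredients just listed is needed, and no result of \cite{F18,F20} is assumed. There are three main changes.
\begin{itemize}
\item In a Rouquier block we attach a polynomial to each Brauer character, and show by removing one variable at a time that the spin characters give the products $s_{\alpha'}(x^2)P_\beta(x)$. This is a compact form of the formula in \cite[\S5.1]{F20}, and homogeneity can be read off from it. Products of this kind occur earlier as the compound basis of Aokage, Mizukawa and Yamada \cite{AMY}.
\item The inequality between slopes which is established in \cite[\S4.8]{F20} is only needed for homogeneous characters, and for these it has a proof of a few lines (Lemma~\ref{slope}).
\item An exchange lemma (Lemma~\ref{exchange}) takes the place of both the degree estimates and the computer calculation.
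\end{itemize}
The outcome, Theorem~\ref{homog}, includes the classification in \cite{F18}. It also covers every strict partition, with any number of even parts, which does not have three parts of the form $2m+1,2m,2m-1$.

Section~\ref{partsec} sets up the combinatorics. In Section~\ref{repsec} we recall the standard results on characters that we use, and state the main theorem. Section~\ref{rouqsec} deals with Rouquier blocks and Section~\ref{proofsec} finishes the proof. An index of notation follows.

\section{Background on partitions}\label{partsec}

\subsection{Partitions}

A \emph{part} of a partition will always mean a positive part, and a partition is \emph{strict} if its parts are distinct. We write $|\la|$, $l(\la)$, $\ev(\la)$ and $\la'$ for the size, the number of parts, the number of even parts and the conjugate of $\la$. Sums and multiples of partitions are taken row by row, and $\la\sqcup\mu$ is the partition whose parts are those of $\la$ and $\mu$ together. We identify $\la$ with its set of \emph{nodes} $(r,k)$, where $1\le k\le\la_r$. For $c\ge0$ put
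\[
\sigma_c=(c,c-1,\dots,1),\qquad \tau_c=(2c-1,2c-5,\dots),
\]
where $\tau_c$ has $\lceil c/2\rceil$ parts. These are the \emph{$2$-cores} and the \emph{$4$-bar-cores} respectively.

A partition $\alpha$ is \emph{$2$-Carter} if, for each $r\ge1$, some power of $2$ exceeding $\alpha_{r+1}-\alpha_{r+2}$ divides $\alpha_r-\alpha_{r+1}+1$. Every $2$-core is $2$-Carter. Every $2$-Carter partition is strict, because $\alpha_r=\alpha_{r+1}$ forces $\alpha_{r+1}=\alpha_{r+2}$.

Following \cite{FM}, we call a strict partition \emph{semicongruent} if its odd parts are congruent to each other modulo $4$. Such a partition can be written uniquely as
\[
[c;\alpha,\beta]=(\tau_c+4\alpha)\sqcup2\beta,
\]
with $l(\alpha)\le l(\tau_c)$ and $\beta$ strict. A \emph{gap} of $[c;\alpha,\beta]$ is a positive integer $g<2\beta_1$ with $g\equiv2c-1\pmod4$ which is not a part. A partition is \emph{separated}, in the sense of \cite{F20}, if it is semicongruent and has no gaps. For fixed $\alpha$ and $\beta$, this holds once $c$ is large enough.

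\subsection{Ladders and slopes}\label{ladsec}

The node $(r,k)$ lies in \emph{ladder} $r+k-2$ and has \emph{slope} $2r+\lfloor k/2\rfloor-2$. The parities of these two numbers are its \emph{residue} and its \emph{spin residue}. The nodes of slope less than $c$ form $\tau_c$.

For $\la$ strict, take the partition $(\lceil\la_1/2\rceil,\lfloor\la_1/2\rfloor,\lceil\la_2/2\rceil,\lfloor\la_2/2\rfloor,\dots)$ and slide its nodes to the tops of their ladders. The result is a strict partition $\la\dr$. The number of nodes of $\la\dr$ in ladder $t$ equals the number of nodes of $\la$ of slope $t$, as one sees by sending $(r,2k-1)$ to $(2r-1,k)$ and $(r,2k)$ to $(2r,k)$. In particular, $\tau_c\dr=\sigma_c$.

\subsection{Windows}

Throughout the paper, $i$ and $j$ denote $0$ and $1$ in some order. Define the \emph{windows}
\[
W_0=\{1\},\qquad W_m=\{2m-1,2m,2m+1\}\quad(m\ge1),
\]
and call $W_m$ an \emph{$i$-window} if $m\equiv i\pmod2$. The $i$-windows are disjoint, and together they contain every odd positive integer.

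Regard a strict partition $\la$ as the set of its parts. The ways of adding a node of spin residue $i$ to $\la$, keeping it strict, are the ways of moving $\la\cap W_m$ one step forward along one of the following chains, for a single $i$-window $W_m$:
\begin{gather*}
\{2m-1\}\to\{2m\}\to\{2m+1\},\qquad\qquad \varnothing\to\{1\}\quad(\text{for }m=0),\\
\{2m-1,2m\}\to\{2m-1,2m+1\}\to\{2m,2m+1\}.
\end{gather*}
We call $W_m$ \emph{low} or \emph{high} in $\la$ if $\la\cap W_m$ is the first or last term of its chain. We call it \emph{lone} if $\la\cap W_m=\{2m\}$, and \emph{split} if $\la\cap W_m=\{2m-1,2m+1\}$. A window with $m\ge1$ may also be \emph{empty} or \emph{full}, and then it cannot move. Finally, $W_m$ is \emph{thin} if $m=0$ or $|\la\cap W_m|=1$.

Let $\la\dn i$ and $\la\up i$ be obtained by moving all the $i$-windows as far back, respectively as far forward, as possible. The nodes of $\la\setminus\la\dn i$ are the \emph{$i$-spin-removable} nodes of $\la$, and those of $\la\up i\setminus\la$ are its \emph{$i$-spin-addable} nodes. Outside full $i$-windows, the odd parts of $\la\dn i$ are congruent to $2i-1$ modulo $4$, and those of $\la\up i$ are congruent to $2i+1$.

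\begin{lemma}\label{shift}
Suppose $\la=[c;\alpha,\beta]$ and $i\equiv c\pmod2$. Then each $i$-window is empty, low or lone, and none is lone if $\la$ is separated. If none is lone, then $\la\dn i=\la$ and $\la\up i=[c+1;\alpha,\beta]$, and $\la\up i$ is separated if and only if $\la$ is.
\end{lemma}

\begin{proof}
Each odd part is the least element of its $i$-window, and a lone $i$-window $W_m$ gives the gap $2m-1$. If there is no lone $i$-window, then $\la\up i$ is obtained by adding $2$ to each odd part and, when $i=0$, appending the part $1$. Its gaps are then the numbers $g+2$ with $g$ a gap of $\la$.
\end{proof}

\section{Spin characters and the main theorem}\label{repsec}

\subsection{Brauer characters}

All Brauer characters are taken in characteristic $2$. We identify those of $\tsss n$ and $\taaa n$ with those of $\sss n$ and $\aaa n$. The irreducible Brauer characters of $\sss n$ are written $\varphi(\mu)$, for $\mu$ a strict partition of $n$, and $\chi(\la)$ denotes the Brauer character of the Specht module labelled by $\la$.

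For rational combinations of irreducible Brauer characters, we write $\chi\le\psi$ if $\psi-\chi$ has non-negative coefficients. When $\chi,\psi\ge0$, we write $\chi\preceq\psi$ if $\chi\le M\psi$ for some $M>0$, that is, if every constituent of $\chi$ is a constituent of $\psi$.

A strict partition $\la$ of $n$ labels one irreducible spin character of $\tsss n$ if $\ev(\la)$ is even. If $\ev(\la)$ is odd it labels two, and they have the same reduction modulo $2$; see \cite{HH}. In either case, let $u(\la)$ be the reduction \emph{divided by} $2^{\lfloor\ev(\la)/2\rfloor}$. The regularisation theorem of Bessenrodt and Olsson then reads as follows.

\begin{thm}[{\cite[Theorem 5.2]{BO}}]\label{bo}
The coefficient of $\varphi(\la\dr)$ in $u(\la)$ is $1$.
\end{thm}

We call $\la$ \emph{homogeneous} if $u(\la)$ has only one constituent, or equivalently if $u(\la)=\varphi(\la\dr)$. Since $u(\la)\ge\varphi(\la\dr)$, we have the following.

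\begin{cory}\label{subgroup}
If $u(\la)$ restricts to an irreducible Brauer character of some subgroup, then $\la$ is homogeneous.
\end{cory}

\subsection{The main theorem}

If $\ev(\la)=2$, then the spin character labelled by $\la$ restricts to the sum of two irreducible characters $\langle\la\rangle_\pm$ of $\taaa n$. These differ only on elements of cycle type $\la$ \cite[Chapter 8]{HH}, which have even order. So each of them reduces modulo $2$ to the restriction of $u(\la)$ to $\aaa n$.

\begin{thm}[Fayers {\cite[\S4.4]{F20}}]\label{main}
Let $\la$ be a strict partition of $n$ with $\ev(\la)=2$. The characters $\langle\la\rangle_\pm$ of $\taaa n$ have irreducible reduction modulo $2$ if and only if either
\begin{enumerate}
\item $\la=(\tau+4\alpha)\sqcup(4,2)$ for a $4$-bar-core $\tau$ and a $2$-Carter partition $\alpha$ with $l(\alpha)<l(\tau)$, or
\item $\la$ is $(4,3,2,1)$, $(5,4,3,2)$, $(5,4,3,2,1)$ or $(7,4,3,2,1)$.
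\end{enumerate}
\end{thm}

We shall prove a more general statement. Put
\[
\cale=\{(3,2,1),\ (4,3,2,1),\ (5,4,3,2),\ (5,4,3,2,1),\ (7,4,3,2,1)\}.
\]

\begin{thm}\label{homog}
Let $\la$ be a strict partition which has no full window or has $\ev(\la)\le2$. Then $\la$ is homogeneous if and only if one of the following holds:
\begin{enumerate}
\item $\la=[c;\alpha,\beta]$ is separated, $\alpha$ is $2$-Carter and $\beta$ is a $2$-core;
\item $\la=(2p)$ with $p\ge1$, or $\la=(2p,1)$ with $p$ odd;
\item $\la\in\cale$.
\end{enumerate}
\end{thm}

\begin{proof}[Proof of Theorem~\ref{main} from Theorem~\ref{homog}]
The partition $[c;\alpha,(2,1)]$ is separated exactly when $l(\alpha)<l(\tau_c)$, so the two lists agree when $\ev(\la)=2$. The ``only if'' part now follows from Corollary~\ref{subgroup}.

For the converse, take $\la$ in the list and put $\mu=\la\dr$. Suppose $u(\la)=\varphi(\mu)$ is reducible on $\aaa n$. By Benson's theorem \cite[Theorem 1.1]{Be}, each non-zero pair $(\mu_{2r-1},\mu_{2r})$ has the form $(k+1,k)$ or $(2k+1,2k-1)$. The two rows in such a pair contain equally many nodes of residue $1$, so $\mu$ has an even number of these nodes. But exactly one part of $\la$ is congruent to $2$ modulo $4$, so $\la$ has an odd number of nodes of spin residue $1$. This contradicts \S\ref{ladsec}.
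\end{proof}

\subsection{Induction and restriction}

The block containing $\chi(\mu)$ or $\varphi(\mu)$ is determined by the numbers of nodes of $\mu$ of each residue. By Theorem~\ref{bo}, the block containing $u(\la)$ is determined in the same way by spin residues. Sorting by blocks, we write restriction to $\sss{n-1}$ as $e_0+e_1$ and induction to $\sss{n+1}$ as $f_0+f_1$. The divided power $e_i^{(a)}=e_i^a/a!$ sends $\chi(\la)$ to the sum of the $\chi(\mu)$ with $\mu$ obtained by removing $a$ nodes of residue $i$, and $f_i^{(a)}$ adds nodes in the same way. These operators preserve $\le$ and $\preceq$, and $e_1f_0=f_0e_1$. For $\chi\ne0$, let $e_i^{\max}\chi$ and $f_i^{\max}\chi$ be the last non-zero terms of the sequences $(e_i^{(a)}\chi)_{a\ge0}$ and $(f_i^{(a)}\chi)_{a\ge0}$.

We need the following part of Kleshchev's branching rules; see \cite[\S2]{BK}.

\begin{thm}\label{klesh}
Suppose $\mu$ is strict. Then $e_i^{\max}\varphi(\mu)=\varphi(\mu^-)$ and $f_i^{\max}\varphi(\mu)=\varphi(\mu^+)$ for strict partitions $\mu^-\subseteq\mu\subseteq\mu^+$. The nodes of $\mu^+\setminus\mu^-$ have residue $i$, and each node of $\mu\setminus\mu^-$ lies in an earlier row than each node of $\mu^+\setminus\mu$. Moreover, $\mu$ is determined by $i$, $|\mu|$ and $\mu^-$.
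\end{thm}

With our normalisation, the classical spin branching rule \cite[Theorem 10.2]{HH} says the following. The restriction of $u(\la)$ is a combination of the $u(\mu)$ with $\mu$ strict and obtained by removing one node. The coefficient is $2$ if the removal creates an even part, and $1$ otherwise. The rule for induction is the same, with a node added.

Let $n(\la,\mu)$ be the number of even parts of $\mu$ which are not parts of $\la$. Then
\begin{equation}\label{branch}
e_i^{(a)}u(\la)=\sum_\mu2^{n(\la,\mu)}u(\mu),
\end{equation}
where $\mu$ runs over the partitions reached from $\la$ by $a$ backward steps in $i$-windows. Indeed, if $h$ windows move twice, then the steps can be ordered in $a!/2^h$ ways, and each of these $h$ windows contributes a factor $2$ and no new even part. The same formula holds for $f_i^{(a)}$ with forward steps. Combining this with Theorem~\ref{klesh} gives the basic inductive tool of \cite{F18,F20}.

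\begin{cory}\label{move}
If $\la$ is homogeneous, then so are $\la\dn i$ and $\la\up i$.
\end{cory}

\section{Rouquier blocks and separated partitions}\label{rouqsec}

\subsection{Symmetric polynomials}

Fix $w\ge0$ and $N>w$. We use variables $x=(x_1,\dots,x_N)$, and write $x^2=(x_1^2,\dots,x_N^2)$. For $|\gamma|\le w$, let $\Delta(\gamma)$ be the Weyl module of highest weight $\gamma$ for $\mathrm{GL}_N$ in characteristic $2$. Its character is the Schur polynomial $s_\gamma$. Let $L(\gamma)$ be its simple head, with character $\ell_\gamma$. We use three standard facts:
\begin{itemize}
\item $s_{\alpha'}=\ell_{\alpha'}$ if and only if $\alpha$ is $2$-Carter \cite[Theorem 4.5]{JM97};
\item $\ell_{2\gamma+\sigma_b}(x)=\ell_\gamma(x^2)\ell_{\sigma_b}(x)$, by Steinberg's tensor product theorem \cite[II.3.17]{Ja};
\item the coefficient of $x^\gamma x_{r+1}/x_r$ in $s_\gamma$, and hence in $\ell_\gamma$, is at most $1$.
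\end{itemize}

For $\beta$ strict, $P_\beta$ denotes the Schur P-polynomial. The rules for removing a variable are
\begin{align}
s_{\alpha'}(x_1,\dots,x_N)&=\sum_\zeta s_{\zeta'}(x_1,\dots,x_{N-1})\,x_N^{|\alpha|-|\zeta|},\label{srule}\\
P_\beta(x_1,\dots,x_N)&=\sum_\eta2^{n(2\beta,2\eta)}P_\eta(x_1,\dots,x_{N-1})\,x_N^{|\beta|-|\eta|};\label{prule}
\end{align}
see \cite[I.5, and III.5 with $t=-1$]{Ma}. Here $\zeta\subseteq\alpha$ and $\alpha\setminus\zeta$ is a \emph{vertical strip} (no two nodes share a row), while $\eta\subseteq\beta$ is strict and $\beta\setminus\eta$ is a \emph{horizontal strip} (no two nodes share a column). Thus $P_\beta$ has non-negative coefficients, it contains the monomials $x^\beta$ and $x_1x_2\cdots x_{|\beta|}$, and all its exponent vectors are dominated by $\beta$. Also $P_{\sigma_b}=s_{\sigma_b}$ \cite[III.8, Example 3]{Ma}.

\subsection{Spin characters in Rouquier blocks}

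Let $B_{c,w}$ be the block whose labels have $w$ more nodes of each residue than $\sigma_c$. It contains $u([c;\alpha,\beta])$ when $2|\alpha|+|\beta|=w$. The only irreducible Brauer character in $B_{c,0}$ is $\varphi(\sigma_c)=\chi(\sigma_c)=u(\tau_c)$. For $c>w$, the block $B_{c,w}$ is a Rouquier block, and the following is known about its Specht modules.

\begin{thm}[{\cite[Corollary 2.6]{JM96}, \cite[Theorem 132]{Tu}}]\label{rock}
Suppose $c>w$. The irreducible Brauer characters in $B_{c,w}$ are the $\varphi(\sigma_c+2\zeta)$ with $|\zeta|=w$, and for $|\xi|=w$
\[
\chi(\sigma_c+2\xi)=\sum_\zeta[\Delta(\xi'):L(\zeta')]\,\varphi(\sigma_c+2\zeta).
\]
\end{thm}

The next lemma is a version for restriction of the induction formul\ae{} in \cite{CT} and \cite[\S5.1]{F20}.

\begin{lemma}\label{pieri}
Suppose $c>w$ and $i\equiv c\pmod2$, and put $E_a=e_i^{(a)}e_j^{(a)}$.
\begin{enumerate}
\item If $|\xi|=w$, then $E_a\chi(\sigma_c+2\xi)=\sum\chi(\sigma_c+2\zeta)$, summed over vertical strips $\xi\setminus\zeta$ of size $a$.
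\item If $2|\alpha|+|\beta|=w$, then $E_au([c;\alpha,\beta])=\sum2^{n(2\beta,2\eta)}u([c;\zeta,\eta])$, summed over $\zeta$ and $\eta$ as in \eqref{srule} and \eqref{prule} with $2|\zeta|+|\eta|=w-a$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Each row of $\sigma_c+2\xi$ ends in a removable node of residue $j$. So $e_j^{(a)}$ shortens any $a$ rows, and $e_i^{(a)}$ must then shorten the same rows again. The result $\sigma_c+2\zeta$ is a partition exactly when $\zeta$ is.

(2) Put $\la=[c;\alpha,\beta]$ and $z=2c-1-4l(\alpha)$; congruences in this proof are modulo $4$. We have $z>2\beta_1$, and every positive $k\le z$ with $k\equiv z$ is a part of $\la$. Column $k$ has spin residue $j$ if $k\equiv z-1$ or $z$, and spin residue $i$ otherwise.

Suppose $u(\nu)$ is a term of $e_j^{(a)}u(\la)$ in \eqref{branch}, and $u(\mu)$ is a term of $e_i^{(a)}u(\nu)$. Let $d_k\in\{0,1\}$ be the number of nodes of $\la\setminus\mu$ in column $k$. Passing from $\la$ to $\mu$ changes the multiplicity of $k$ as a part by $d_{k+1}-d_k$. Divide the columns into the following groups:
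\begin{itemize}
\item $\{k,k+1\}$ with $k<z$ and $k\equiv z$, where $d_{k+1}\le d_k$ because $k$ is a part of $\la$;
\item $\{k,k+1\}$ with $k<z$ and $k\equiv z+2$, where $d_k\le d_{k+1}$ because $k$ is not a part;
\item the single column $z$;
\item $\{k+1,\dots,k+4\}$ with $k\ge z$ and $k\equiv z$, where $d_{k+1}\le\dots\le d_{k+4}$ because none of $k+1,k+2,k+3$ is a part.
\end{itemize}
Each group loses at least as many nodes of spin residue $j$ as of spin residue $i$. The two totals are equal, so $d_z=0$ and $d$ is constant on every group. Hence each part greater than $z$ stays fixed or drops by $4$, the other odd parts are unchanged, and the even parts of $\mu$ form $2\eta$, where $\eta'_k=\beta'_k-d_{2k}$ for $2k<z$. So $\mu$ is one of the partitions $[c;\zeta,\eta]$ in the statement.

Conversely, each such $\mu$ gives numbers $d_k$ of this form. The only candidate for $\nu$ is obtained by shortening just the columns of spin residue $j$, and we check that all its multiplicities are $0$ or $1$. An even number has the same multiplicity in $\nu$ as in one of $\la$ and $\mu$. A number $k\equiv z+2$ has multiplicity $d_{k+1}$. The multiplicity of a number $k\equiv z$ drops by $d_k$, and $d_k=1$ only if $k$ is a part of $\la$. So $\nu$ is a strict partition, and the coefficient of $u(\mu)$ is $2^{n(\la,\nu)+n(\nu,\mu)}=2^{n(2\beta,2\eta)}$.
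\end{proof}

\begin{thm}\label{psi}
Suppose $c>w$. The linear map $\Psi$ on the span of the Brauer characters in $B_{c,w}$ which sends $\varphi(\sigma_c+2\zeta)$ to $\ell_{\zeta'}$ satisfies
\[
\Psi\bigl(u([c;\alpha,\beta])\bigr)=s_{\alpha'}(x^2)P_\beta(x).
\]
\end{thm}

\begin{proof}
Define a linear map $\Phi$ by
\[
\sum_{a_1+\dots+a_N=w}x_1^{a_1}\cdots x_N^{a_N}\,E_{a_1}\cdots E_{a_N}\chi=\Phi(\chi)\,\varphi(\sigma_c).
\]
Comparing Lemma~\ref{pieri} with \eqref{srule} and \eqref{prule}, one variable at a time, we see that $\Phi$ sends $\chi(\sigma_c+2\xi)$ to $s_{\xi'}(x)$ and $u([c;\alpha,\beta])$ to $s_{\alpha'}(x^2)P_\beta(x)$. The matrix in Theorem~\ref{rock} is unitriangular, so the first of these statements gives $\Phi=\Psi$.
\end{proof}

\subsection{Separated partitions}

Suppose $[c;\alpha,\beta]$ is separated and $i\equiv c\pmod2$. By Lemma~\ref{shift} and \eqref{branch},
\[
f_i^{(c+1)}u([c;\alpha,\beta])=u([c+1;\alpha,\beta]),
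\]
and by Corollary~\ref{move} one of these two partitions is homogeneous if and only if the other is. So in the next two proofs we may increase $c$ until Theorem~\ref{psi} applies.

\begin{cory}\label{sep}
A separated partition $[c;\alpha,\beta]$ is homogeneous if and only if $\alpha$ is $2$-Carter and $\beta$ is a $2$-core.
\end{cory}

\begin{proof}
The highest weight of $s_{\alpha'}(x^2)P_\beta(x)$ is $\gamma=2\alpha'+\beta$, so homogeneity means that this polynomial equals $\ell_\gamma$. If $\beta_r\ge\beta_{r+1}+2$ for some $r$, then \eqref{prule} shows that $x^\beta x_{r+1}/x_r$ has coefficient at least $2$ in $P_\beta$. Then $x^\gamma x_{r+1}/x_r$ has coefficient at least $2$ in the product, which therefore is not $\ell_\gamma$. Otherwise $\beta$ is a $2$-core, so $P_\beta=s_\beta=\ell_\beta$ and $\ell_\gamma=\ell_{\alpha'}(x^2)P_\beta(x)$. The condition is then $s_{\alpha'}=\ell_{\alpha'}$.
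\end{proof}

\begin{cory}\label{evensum}
If $\la$ and $\mu$ are separated and $u(\la)\preceq u(\mu)$, then the sum of the even parts of $\la$ is at most the sum of the even parts of $\mu$.
\end{cory}

\begin{proof}
The two characters lie in the same block, so $\la=[c;\alpha,\beta]$ and $\mu=[c;\zeta,\eta]$ with the same $c$. Each $\ell_\gamma$ has non-negative coefficients, so every monomial of $s_{\alpha'}(x^2)P_\beta(x)$ occurs in $s_{\zeta'}(x^2)P_\eta(x)$. The first polynomial has a monomial with $|\beta|$ odd exponents, and no monomial of the second has more than $|\eta|$.
\end{proof}

\section{Proof of the main theorem}\label{proofsec}

It remains to prove Theorem~\ref{homog}. We use Corollary~\ref{move} without further mention.

\subsection{The ``if'' part}

The partitions in (1) are homogeneous by Corollary~\ref{sep}. Among them are $(2p-1)$, $(3,2)$, $(4,2,1)$, $(4,3,2)$ and $(5,4,2,1)$. The restrictions of $u(2p)$, $u(3,2,1)$ and $u(4,3,2,1)$ to $\sss{n-1}$ are $u(2p-1)$, $u(3,2)$ and $u(4,3,2)$, so Corollary~\ref{subgroup} applies to these three. Also
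\[
(2p)\up0=(2p,1)\ \text{ for odd }p,\qquad(5,4,3,2)\up0=(5,4,3,2,1),\qquad(5,4,3,2,1)\up1=(7,4,3,2,1).
\]
This leaves one partition.

\begin{lemma}
The partition $\la=(5,4,3,2)$ is homogeneous.
\end{lemma}

\begin{proof}
We have $e_0u(\la)=0$, $e_1u(\la)=u(5,4,3,1)$ and $e_1^{\max}u(\la)=e_1^{(2)}u(\la)=u(5,4,2,1)$. The last of these is irreducible, so by Theorem~\ref{klesh} exactly one constituent of $u(\la)$ is not killed by $e_1^2$.

Suppose $\psi$ is another constituent. Its restriction to $\sss{13}$ is $e_1\psi=e_1^{\max}\psi$, which is irreducible. This restriction is killed by $e_1$, and also by $e_0^2$ because $e_0^2u(5,4,3,1)=0$. So $\psi$ is still irreducible on $\sss{12}$. By Schur's lemma the transposition $(13\ 14)$ acts as a scalar, and hence $\psi$ is trivial.

Now restrict to $\sss7\times\sss7$. By \cite[\S8]{St}, $P_\la(x,y)$ is a non-negative combination of products $P_\mu(x)P_\nu(y)$, and the restriction of $u(\la)$ is a non-negative combination of the corresponding products $u(\mu)\otimes u(\nu)$ with $|\mu|=|\nu|=7$. No monomial of $P_\la$ has two exponents greater than $4$, so in each term one of $\mu,\nu$ is $(4,3)$ or $(4,2,1)$. The trivial character $\varphi(7)$ does not occur in $u(4,3)$, since $e_0u(4,3)=0$ and $e_0\varphi(7)\ne0$. Nor does it occur in $u(4,2,1)=\varphi(5,2)$. So $u(\la)$ has no trivial constituent, and $\psi$ does not exist.
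\end{proof}

\subsection{Two necessary conditions}

\begin{lemma}\label{slope}
If $\la$ is homogeneous, then the slope of any $i$-spin-addable node of $\la$ is at most the slope of any $i$-spin-removable node.
\end{lemma}

\begin{proof}
Put $\mu=\la\dr$, so that $u(\la)=\varphi(\mu)$. Theorems~\ref{bo} and~\ref{klesh} give $(\la\dn i)\dr=\mu^-$ and $(\la\up i)\dr=\mu^+$. By \S\ref{ladsec}, the slope of an $i$-spin-removable node is therefore the ladder number of some $(r,\mu_r)\in\mu\setminus\mu^-$. Similarly, the slope of an $i$-spin-addable node is the ladder number of some $(s,\mu_s+1)\in\mu^+\setminus\mu$. Since $r<s\le l(\mu)+1$ and $\mu$ is strict, $\mu_s+s\le\mu_r+r$. So the second ladder number exceeds the first by at most $1$. They have the same parity, and the result follows.
\end{proof}

\begin{cory}\label{nosplit}
Suppose $\la$ is homogeneous. Then $\la$ has no split window, so every even part of $\la\dn i$ or $\la\up i$ is a part of $\la$. If in addition $\la$ has no full window, then $\la$ is semicongruent.
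\end{cory}

\begin{proof}
If $W_m$ is split and $\la_r=2m+1$, then the spin-removable node $(r,2m+1)$ and the spin-addable node $(r+1,2m)$ contradict Lemma~\ref{slope}.

Now suppose no window is full, and let $\la_r$ be odd. The window with largest element $\la_r$ is high, and the window $\{\la_r,\la_r+1,\la_r+2\}$ is low. So $(r,\la_r)$ is spin-removable, of slope $t_r$ say, and $(r,\la_r+1)$ is spin-addable of slope $t_r+1$. If two odd parts $\la_r$ and $\la_s$ were incongruent modulo $4$, then Lemma~\ref{slope} would give both $t_r+1\le t_s$ and $t_s+1\le t_r$.
\end{proof}

Write $\kappa^{+m}$ and $\kappa^{-m}$ for the partitions obtained from $\kappa$ by moving $W_m$ one step forward and one step back. The degree arguments of \cite{F18,F20} start from the fact that an irreducible Brauer character is bounded above by any character containing it. The next lemma starts there too, and then applies induction and restriction to the difference.

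\begin{lemma}[Exchange lemma]\label{exchange}
Suppose $\la$ is homogeneous, and put $\kappa=\la\dn i$ and $\pi=\la\up i$. Let $W_p$ and $W_q$ be distinct thin $i$-windows such that, in $\la$, $W_p$ is not low and $W_q$ is not high. Then
\[
u(\kappa^{+p})\le u(\kappa^{+q})\qquad\text{and}\qquad u(\pi^{-q})\le u(\pi^{-p}).
\]
\end{lemma}

\begin{proof}
Put $\nu=(\la^{-p})^{+q}$ and $k=|\la|-|\kappa|$. Neither $\la$ nor $\nu$ has a split $i$-window, so \eqref{branch} gives
\[
e_i^{(k)}u(\nu)=u(\kappa)=e_i^{(k)}u(\la),\qquad e_i^{(k+1)}u(\nu)=0=e_i^{(k+1)}u(\la).
\]
By Theorem~\ref{klesh}, $u(\la)$ is the only irreducible Brauer character of $\sss{|\la|}$ which $e_i^{\max}$ sends to $u(\kappa)$. So it has coefficient $1$ in $u(\nu)$, and $u(\nu)-u(\la)\ge0$.

Now expand $e_i^{(k-1)}u(\la)$ using \eqref{branch}. The terms have the form $u(\kappa^{+m})$, and the coefficient of $u(\kappa^{+m})$ depends only on $\la\cap W_m$. For a thin window, this coefficient is the distance ($0$, $1$ or $2$) of $\la\cap W_m$ from the start of its chain. The same holds for $\nu$, so
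\[
0\le e_i^{(k-1)}\bigl(u(\nu)-u(\la)\bigr)=u(\kappa^{+q})-u(\kappa^{+p}).
\]
In the same way, $f_i^{(|\pi|-|\la|-1)}$ sends $u(\nu)-u(\la)$ to $u(\pi^{-p})-u(\pi^{-q})$.
\end{proof}

\subsection{Partitions with no full window}

\begin{propn}\label{semi}
A homogeneous semicongruent partition $\la$ is separated, or is $(2p)$, or is $(2p,1)$ with $p$ odd.
\end{propn}

\begin{proof}
We use induction on $\ev(\la)$. Suppose $\la=[c_0;\zeta,\eta]$ is not separated. Since $[c;\zeta,\eta]$ is separated for large $c$, Lemma~\ref{shift} shows that there is a least $c_1\ge c_0$ for which $\mu=[c_1;\zeta,\eta]$ has a lone $i$-window, where $i\equiv c_1\pmod2$. It also shows that $\mu$ is homogeneous. It is enough to prove that $\mu$ is $(2p)$ or $(2p,1)$. For then either $\la=(2p)$, or $\la=\mu=(2p,1)$ and $p\equiv c_1=1\pmod2$.

Put $\kappa=\mu\dn i$ and $\pi=\mu\up i$. The partition $\kappa$ is homogeneous and semicongruent, with fewer even parts than $\la$. It has an odd part and no lone $i$-window, so by induction it is separated. By Corollary~\ref{sep} and Lemma~\ref{shift},
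\[
\kappa=[c;\alpha,\sigma_b],\qquad\pi=[c+1;\alpha,\sigma_b],\qquad\pi\dn j=\pi
\]
for some $c$ and $b$ and some strict partition $\alpha$.

Let $W_p$ be any lone $i$-window of $\mu$, with $\mu_r=2p$. We claim that $r=1$. Since $2p$ is not a part of $\kappa$, we have $p>b$, so $\kappa_1,\dots,\kappa_r$ are odd. For $s\le r$, the nodes $(s,\kappa_s+1)$ and $(s,\kappa_s+2)$ have slope $c+2\alpha_s$. Applying Lemma~\ref{slope} to $\mu$ and the nodes $(1,\kappa_1+2)$ and $(r,2p)$ gives $\alpha_1\le\alpha_r$. If $r>1$, this forces $\alpha=\varnothing$. In that case write $\kappa_1=2q-1$, so that $q>p$. Both $\pi^{-q}$ and $\pi^{-p}$ are separated, and $u(\pi^{-q})\le u(\pi^{-p})$ by Lemma~\ref{exchange}. Corollary~\ref{evensum} then gives $q\le p$, a contradiction. So the claim holds, and $\mu$ is $\kappa$ with the single node $(1,2p)$ added.

Next let $t$ be the greatest slope of a node of $\pi$. Deleting the nodes of slope $t$ leaves the strict partition $\pi\cap\tau_t$, so these nodes are spin-removable. As $\pi\dn j=\pi$, they lie in $\pi\setminus\kappa$. Each node of $\pi\setminus\kappa$ is either $(1,2p)$ or an $i$-spin-addable node of $\mu$, so $t\le p$ by Lemma~\ref{slope}. Hence every node of $\kappa$ has slope less than $p$.

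Finally consider $\mu\dn j$. It has the $i$-spin-addable node $(1,2p+1)$, of slope $p$. The last node of its last row is spin-removable, and so has spin residue $i$. By Lemma~\ref{slope} this node cannot lie in $\kappa$, so it is $(1,2p)$. Thus $\mu\dn j=(2p)$, and $\mu$ is $(2p)$ or $(2p,1)$.
\end{proof}

\subsection{Partitions with a full window}

\begin{propn}\label{full}
A homogeneous partition with a full window and at most two even parts lies in $\cale$.
\end{propn}

\begin{proof}
Call a counterexample \emph{bad}. If $\la$ is bad and has a full $j$-window, then $\la\dn j$ and $\la\up j$ are bad. Indeed, they are homogeneous, they keep the full window and they gain no even parts. To see that they lie outside $\cale$, note that the only steps in $j$-windows which involve a member of $\cale$ with a full $j$-window are
\[
(5,4,3,2)\to(5,4,3,2,1)\quad(j=0),\qquad(5,4,3,2,1)\to(6,4,3,2,1)\to(7,4,3,2,1)\quad(j=1),
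\]
and that $(6,4,3,2,1)$ has three even parts.

\smallskip\noindent\emph{Step 1: a normal form.}
Let $\la$ be a bad partition of least size, with a full $j$-window $W_m$. Then $\la\dn j=\la$, so $\la\dn i\ne\la$, and by minimality $\la$ has no full $i$-window. Thus $\la\dn i$ is semicongruent, and it has $2m$ and $2m+1$ as parts. By Proposition~\ref{semi} and Corollary~\ref{sep}, its even parts form $(2)$ or $(4,2)$. So the only full window of $\la$ is $W_1$ or $W_2$.

In the first case put $\mu=\la\up1$. In the second case the even parts of $\la$ are $4$ and $2$, so $W_1$ is the only full $1$-window of $\la\up0$, and we put $\mu=\la\up0\up1$. In both cases $\mu$ is bad, it ends in $(3,2,1)$, and its odd parts other than $1$ are congruent to $3$ modulo $4$.

Put $\kappa=\mu\dn0$. This is homogeneous and semicongruent, and it ends in $(3,2)$, so its even parts again form $(2)$ or $(4,2)$. If $\kappa$ were $(3,2)$, $(4,3,2)$ or $(7,4,3,2)$, we would have $\mu=\kappa\sqcup(1)\in\cale$. So $\kappa$ is none of these, and $\kappa_1=2q-1\ge7$.

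\smallskip\noindent\emph{Step 2: an exchange.}
In $\mu$, the window $W_0$ is high, and the $0$-window $W_q$ is thin and not high. Lemma~\ref{exchange} gives
\[
u(\gamma)\le u(\delta),\qquad\text{where }\gamma=\kappa\sqcup(1),\quad\delta=\kappa+(1).
\]
If $\kappa$ has $h$ odd parts, then $\gamma$ and $\delta$ each have $2h-2$ nodes which are $1$-spin-removable. Applying $e_1^{(2h-2)}$, we get $u(\gamma\dn1)\preceq u(\delta\dn1)$.

Put $\gamma^*=\gamma\dn1\dn0$, $\delta^*=\delta\dn1\dn0$ and $d=|\gamma^*|-|\delta^*|$. Apply the power of $e_0$ which sends $u(\gamma\dn1)$ to a positive multiple of $u(\gamma^*)$. It sends $u(\delta\dn1)$ to a combination of terms $u(\xi)$ with $\xi\dn0=\delta^*$ and $|\xi|=|\gamma^*|$. Hence
\begin{equation}\label{last}
d\ge0\qquad\text{and}\qquad u(\gamma^*)\preceq f_0^d\,u(\delta^*).
\end{equation}

Let $\rho$ be the list of parts of $\kappa$ greater than $7$, and let $\rho-k$ be obtained by subtracting $k$ from each of them. The possibilities are as follows; $\rho$ can be empty only in the second line.
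\[
\begin{array}{lllr}
\hline
\kappa&\gamma^*&\delta^*&d\\\hline
(\rho,3,2)&(\rho-4,3,2)&(\rho-4,2)+(4)&-1\\
(\rho,7,3,2)&(\rho-4,4,3,2)&(\rho-4,3,2)+(4)&0\\
(\rho,4,3,2)&(\rho-4,4,3,2)&(\rho-4,3,2)+(4)&0\\
(\rho,7,4,3,2)&(\rho-4,5,4,3,2)&(\rho-4,4,3,2)+(4)&1\\\hline
\end{array}
\]
The first line contradicts $d\ge0$. In the second and third lines $\gamma^*$ and $\delta^*$ are separated, and \eqref{last} contradicts Corollary~\ref{evensum}.

In the last line $\ev(\kappa)=2$, so $\gamma=\mu$ and $\gamma^*$ is homogeneous. Then $W_3$ is not split in $\gamma^*$, so the parts of $\rho$ are at least $15$. Apply $e_1^{(2l(\rho)+2)}$ to \eqref{last}. Since $e_1$ commutes with $f_0$, we obtain
\[
u(\rho-6,5,4,2,1)\preceq f_0\,u\bigl((\rho-6,4,2,1)+(4)\bigr)=u\bigl((\rho-6,5,2,1)+(4)\bigr).
\]
The partitions at the two ends are separated, so this too contradicts Corollary~\ref{evensum}.
\end{proof}

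\begin{proof}[Proof of Theorem~\ref{homog} (``only if'' part)]
Suppose $\la$ is homogeneous. If it has no full window, then it is semicongruent by Corollary~\ref{nosplit}, so (1) or (2) holds by Proposition~\ref{semi} and Corollary~\ref{sep}. If it has a full window, then $\ev(\la)\le2$ by hypothesis, and (3) holds by Proposition~\ref{full}.
\end{proof}

\section{Index of notation}

\begin{tabular}{@{}lll@{}}
$\ev(\la)$&the number of even parts of $\la$&\S2.1\\
$\sigma_c$, $\tau_c$&the $2$-cores and the $4$-bar-cores&\S2.1\\
$[c;\alpha,\beta]$&the partition $(\tau_c+4\alpha)\sqcup2\beta$&\S2.1\\
$\la\dr$&the regularised double of $\la$&\S2.2\\
$W_m$&a window&\S2.3\\
$\la\dn i$, $\la\up i$&$\la$ with its $i$-windows moved fully back or forward&\S2.3\\
$\varphi(\mu)$, $\chi(\la)$&Brauer characters of simple modules and Specht modules&\S3.1\\
$u(\la)$&the normalised reduction of a spin character&\S3.1\\
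$\le$, $\preceq$&comparison of coefficients, and of sets of constituents&\S3.1\\
$\cale$&the five exceptional partitions&\S3.2\\
$e_i$, $f_i$&$i$-restriction and $i$-induction&\S3.3\\
$n(\la,\mu)$&the number of even parts of $\mu$ which are not parts of $\la$&\S3.3\\
$\ell_\gamma$&the character of the simple $\mathrm{GL}_N$-module $L(\gamma)$&\S4.1\\
$\kappa^{\pm m}$&$\kappa$ with $W_m$ moved one step&\S5.2
\end{tabular}

\end{document}
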